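\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\tilde{o}(1)}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\title{Exact vertex-isoperimetry in Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Harper, a Hamming ball in $\{0,1\}^n$ has the smallest closed neighbourhood among all sets of its size. We prove an exact analogue for every fixed alphabet in high dimension. Over three symbols, the Hamming balls of any radius up to $(2/3-\eps)n$ are the only extremal sets of their size. Over $q$ symbols, the exponentially small sets fall into $\lfloor q/2\rfloor$ ranges of sizes, and in each range balls of a different type are uniquely extremal.
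\end{abstract}

\section{Introduction}\label{intro}

Given integers $q\ge2$ and $n\ge1$, the \emph{Hamming graph} $K_q^n$ has vertex set $V=\{0,\ldots,q-1\}^n$, with an edge between any two words that disagree in a single co-ordinate. The \emph{closed neighbourhood} $N(A)$ of a set $A\subseteq V$ consists of the vertices at distance at most $1$ from $A$. The vertex-isoperimetric problem is to minimise $|N(A)|$ when $|A|$ is given.

Let $1\le t<q$. A \emph{ball of type $t$ and radius $k$} is a set of the form
\[
 \bigl\{x\in V : x_i\notin T_i \text{ for at most $k$ values of } i\bigr\},
\]
where $T_1,\ldots,T_n$ are sets of $t$ symbols. The balls of type $1$ are the usual Hamming balls. Once $t$ is fixed, we call the symbols $0,\ldots,t-1$ \emph{light} and the others \emph{heavy}, and the \emph{weight} $|x|$ of a vertex is its number of heavy co-ordinates. We write $S_k$ for the set of vertices of weight $k$, and $B_k=S_0\cup\dots\cup S_k$. Thus $B_k$ is a ball of type $t$, we have $N(B_k)=B_{k+1}$, and $|S_k|=\binom nk(q-t)^kt^{n-k}$.

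For $q=2$ the problem was solved by Harper \cite{Harper66} in 1966. For sets of the size of a ball his theorem reads as follows.

\begin{thm}\label{thm:harper}
If $q=2$ and $|A|=|B_k|$, then $|N(A)|\ge|B_{k+1}|$.
\end{thm}

Does the same hold over larger alphabets, and if so, for which type of ball? The standard proofs of Theorem \ref{thm:harper} compress a set towards a nested family of extremal sets, and for $q\ge3$ there is in general no such family. Harper \cite{Harper99} solved the continuous problem that arises when $q\to\infty$ with $n$ fixed. For a fixed alphabet with $q\ge3$, the exact problem has to our knowledge remained open. In this paper we answer both questions for exponentially small sets, away from finitely many points of transition.

To describe the answer, for $1\le t\le q$ and $\lambda>0$ put $Y_t=t+(q-t)e^{-\lambda}$. Let $\mu_t=\mu_{t,\lambda}$ be the distribution giving mass $1/Y_t$ to each of the first $t$ symbols and $e^{-\lambda}/Y_t$ to each of the others. The total mass of the latter symbols and the entropy of $\mu_t$ are
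\[
 a_t(\lambda)=\frac{(q-t)e^{-\lambda}}{Y_t}\qquad\text{and}\qquad h_t(\lambda)=\log Y_t+\lambda a_t(\lambda).
\]
A ball of type $t$ and radius about $a_t(\lambda)n$ has $e^{h_t(\lambda)n+o(n)}$ vertices, and its neighbourhood is about $e^\lambda$ times as large. So the natural candidate is the type attaining $h(\lambda)=\min_t h_t(\lambda)$. In Lemma \ref{lem:entropy} we check that there are numbers
\[
 \infty=\lambda_0>\lambda_1>\dots>\lambda_{\lfloor q/2\rfloor}=0
\]
such that $t$ is the only minimiser when $\lambda_t<\lambda<\lambda_{t-1}$. For $1\le t<\lfloor q/2\rfloor$, the number $\lambda_t$ is the positive root of $h_t=h_{t+1}$. Let $I_t=\{a_t(\lambda):\lambda_t<\lambda<\lambda_{t-1}\}$, with the point $0$ added when $t=1$.

\begin{thm}\label{thm:main}
Let $q\ge2$ and $1\le t\le\lfloor q/2\rfloor$, and let $I$ be a compact subset of $I_t$. For all sufficiently large $n$ and all integers $k$ with $k/n\in I$, every set $A\subseteq V(K_q^n)$ with $|A|=|B_k|$ satisfies
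\[
 |N(A)|\ge|B_{k+1}|.
\]
Equality holds if and only if $A$ is a ball of type $t$ and radius $k$.
\end{thm}

When $q=3$ there is a single interval, $I_1=[0,2/3)$. A Hamming ball of radius $2n/3$ contains about half of all the vertices.

\begin{cor}\label{cor:ternary}
Let $\eps>0$ and let $n$ be large in terms of $\eps$. For every $k\le(2/3-\eps)n$, the Hamming balls of radius $k$ are precisely the subsets of $K_3^n$ of their size with the smallest closed neighbourhood.
\end{cor}

When $q=4$ we have $\lambda_1\approx0.822$. Hamming balls are then extremal up to a radius of about $0.569n$, after which the balls of type $2$ take over, with radii from about $0.305n$ to $(1/2-\eps)n$. For sizes other than those of balls we obtain an asymptotic formula.

\begin{thm}\label{thm:asymptotic}
Fix $q\ge2$ and $\lambda>0$. If $m=e^{h(\lambda)n+o(n)}$, then the minimum of $|N(A)|$ over the $m$-element subsets of $K_q^n$ is $(e^\lambda+o(1))m$.
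\end{thm}

All logarithms are natural, $H(p)$ is the entropy of a probability vector $p$, and $[n]=\{1,\ldots,n\}$. The constants implicit in our asymptotic notation may always depend on $q$.

We make some comments on what Theorem \ref{thm:main} does and does not cover. The intervals $I_t$ are best possible, apart perhaps from their endpoints. Indeed, if $\lambda\notin[\lambda_t,\lambda_{t-1}]$, then $h_t(\lambda)=h(\lambda')$ for some $\lambda'<\lambda$. By Theorem \ref{thm:asymptotic}, a ball of type $t$ and radius about $a_t(\lambda)n$ then misses the minimum by a constant factor.

The theorem also applies to very large sets. Suppose that $k/n\in I$, $|A|=q^n-|B_{k+1}|$ and $|N(A)|\le q^n-|B_k|$. Any set $B$ of $|B_k|$ vertices outside $N(A)$ has $N(B)\subseteq V\setminus A$. So $B$ is a ball and $A=V\setminus N(B)$. Hence the balls of type $q-t$ and radius $n-k-2$ are uniquely extremal as well. On the other hand, we do not determine the exact minimum at the points of transition, or between the sizes of consecutive balls, or when both $A$ and its complement have density $e^{-o(n)}$.

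The earlier work closest to ours is that of Harper \cite{Harper99}, whose extremal sets are the balls above with $t/q$ replaced by a real parameter. (Such weighted balls also appear in recent work on tight Hamilton cycles \cite{LWZZ}.) For fixed $q$ only finitely many values of the parameter are available, so the continuous bound is in general not attained. Bollob\'as and Leader \cite{BL} showed that Hamming balls are optimal among down-sets in the biased cube. This corresponds to comparing $B_k$ with those down-sets in which membership depends only on the positions of the heavy symbols. Alon, Boppana and Spencer \cite{ABS} and Ahlswede and Zhang \cite{AZ} studied neighbourhoods of large radius in general product spaces, on the exponential scale. The edge version of the problem in $K_q^n$ was settled by Lindsey \cite{Lindsey}, and the corresponding shadow problem by Frankl, F\"uredi and Kalai \cite{FFK}.

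Our starting point is the proof by Przykucki and Roberts \cite{PR} of a stability version of Theorem \ref{thm:harper}; see Keevash and Long \cite{KL} for a different approach. Their idea is to discard the parts of a set that account for too many neighbours, and to show that what is left must grow at a definite rate at every step. We use versions of this idea in Lemma \ref{lem:prefix} and in Claims \ref{claim:sparse} and \ref{claim:entropy}. We also borrow Lubell's random chain \cite{Lubell}, the martingale decomposition of entropy used for logarithmic Sobolev inequalities (as in Lee and Yau \cite{LY}), and the passage to a spread link from \cite{ALWZ,KZ}.

Section \ref{prelim} collects the tools that we need, and contains the proof of Theorem \ref{thm:asymptotic}. Theorem \ref{thm:main} is proved in Section \ref{proofmain}.

\section{Preliminaries}\label{prelim}

We begin with the properties of the functions $h_t$.

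\begin{lem}\label{lem:entropy}
\textup{(i)} There are numbers $\lambda_t$ as described in Section \ref{intro}. Moreover, $h$ is a decreasing bijection from $(0,\infty)$ to $(0,\log q)$.

\textup{(ii)} If a distribution $p$ on $q$ symbols has $\max p\le e^\lambda\min p$, then $H(p)\ge h(\lambda)$. Equality holds only if $p$ is a rearrangement of some $\mu_{s,\lambda}$ with $h_s(\lambda)=h(\lambda)$.
\end{lem}

\begin{proof}
We have $h_t(0)=\log q$, $h_t(\infty)=\log t$ and $h_t'=-\lambda a_t(1-a_t)$. This gives the statement about $h$, and also
\[
 (h_{t+1}-h_t)'=\lambda(a_t-a_{t+1})(1-a_t-a_{t+1}).
\]
Here $a_t>a_{t+1}$, and $a_t+a_{t+1}$ decreases from $2-(2t+1)/q$ to $0$. So if $t\ge\lfloor q/2\rfloor$, then $h_{t+1}>h_t$ for all $\lambda>0$. For smaller $t$, the difference $h_{t+1}-h_t$ has a unique positive root $\lambda_t$, at which it passes from negative to positive. Next,
\[
 h_t=\log Y_t+\frac{\lambda}{e^\lambda-1}\Bigl(\frac q{Y_t}-1\Bigr).
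\]
As a function of $Y_t$ this first decreases and then increases, and $Y_t$ increases with $t$. Thus $h_t=h_{t+1}$ implies $h_{t+2}>h_{t+1}$, so that $\lambda_t>\lambda_{t+1}$. This proves (i).

In (ii), the vector $p/\max p$ is a convex combination of the corners of $[e^{-\lambda},1]^q$. Hence $p$ is a convex combination of rearrangements of $\mu_1,\ldots,\mu_q$, and the result follows from the strict concavity of $H$.
\end{proof}

From now on $t$ is fixed. We need the expansion $r_j=|B_{j+1}|/|B_j|$ of a ball to second order.

\begin{lem}\label{lem:growth}
If $j/n\to\alpha=a_t(\lambda)$, where $0<\lambda<\infty$, then
\[
 \frac{\log|B_j|}n\to h_t(\lambda),\qquad \frac{|S_{j+1}|}{|S_j|}\to e^\lambda,\qquad r_j\to e^\lambda,\qquad n(r_j-r_{j+1})\to\frac{e^\lambda}{\alpha(1-\alpha)}.
\]
\end{lem}

\begin{proof}
The ratio $|S_l|/|S_{l+1}|=\frac{t(l+1)}{(q-t)(n-l)}$ increases with $l$, and tends to $\theta=e^{-\lambda}<1$ when $l/n\to\alpha$. So $|B_j|=O(|S_j|)$, and the first limit follows from Stirling's formula. Put $\Theta_j=|B_j|/|S_{j+1}|$. Subtracting term by term gives
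\[
 \Theta_{j+1}-\Theta_j=\sum_{i=1}^{j+2}\frac{|S_{j+2-i}|}{|S_{j+2}|}\cdot\frac{i(n+1)}{(j+2)(n-j-1+i)}.
\]
By dominated convergence, $\Theta_j\to\frac\theta{1-\theta}$ and $n(\Theta_{j+1}-\Theta_j)\to\frac{\theta}{(1-\theta)^2\alpha(1-\alpha)}$. It remains to note that $r_j=1+1/\Theta_j$.
\end{proof}

A \emph{down-set} is a subset of $V$ that is closed under decreasing a co-ordinate. If $A$ is a down-set, then so is $N(A)$. The usual one-dimensional compressions reduce our problem to down-sets.

\begin{lem}\label{lem:compress}
Let $k\le n-2$. Suppose that $B_k$ is the only down-set $A$ with $|A|=|B_k|$ and $|N(A)|\le|B_{k+1}|$. Then every set with these two properties is a ball of type $t$ and radius $k$.
\end{lem}

\begin{proof}
Fix a co-ordinate $i$. For a word $y$ on the other co-ordinates, let $A(y)$ be the set of symbols that complete $y$ to an element of $A$. Form $C_iA$ by replacing each $A(y)$ with the initial segment of the same size. If $A(y)\ne\emptyset$, then both $N(A)$ and $N(C_iA)$ contain all $q$ completions of $y$. Otherwise they contain $|\bigcup_{y'}A(y')|$ and $\max_{y'}|A(y')|$ completions respectively, where $y'$ runs over the neighbours of $y$. Hence $|N(C_iA)|\le|N(A)|$.

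A compression that changes the set reduces the sum of all its co-ordinates, so finitely many compressions turn $A$ into a down-set. By assumption this is $B_k$, and all the sets on the way have neighbourhoods of size $|B_{k+1}|$. It is therefore enough to show that if $C_iA$ is a ball of type $t$ and radius $k$, and $|N(A)|=|N(C_iA)|$, then $A$ is such a ball too.

After relabelling the symbols in the other co-ordinates, $|A(y)|$ is $q$, $t$ or $0$ according as $|y|<k$, $|y|=k$ or $|y|>k$. Equality above forces $A(y')=A(y'')$ whenever $y'$ and $y''$ have weight $k$ and a common neighbour of weight $k+1$. The bipartite graph between these two layers of $K_q^{n-1}$ is connected. So $A(y)$ is the same for all $y$ of weight $k$, as required.
\end{proof}

We shall study down-sets along a random chain. Let $\omega_i=(\xi_i,u_i,v_i)$ for $i\in[n]$, where $\xi_i$ is uniform on $[0,1]$, $u_i$ is a uniform light symbol, $v_i$ is a uniform heavy symbol, and all of these are independent. For $0\le j\le n$, let $X_j$ be the vertex that has $v_i$ in the $j$ co-ordinates $i$ with the smallest $\xi_i$, and $u_i$ in the rest. Then $X_0,\ldots,X_n$ is an increasing path and $X_j$ is uniform on $S_j$. The \emph{height} $\tau_A$ of a down-set $A$ is the largest $j$ with $X_j\in A$, or $-1$ if there is none. With $B_{-1}=\emptyset$, we have
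\begin{equation}\label{eq:chain}
 |A\cap S_j|=\bP(\tau_A\ge j)\,|S_j|\qquad\text{and}\qquad |A|=\E|B_{\tau_A}|.
\end{equation}

The next lemma is our first use of discarding. For $D\subseteq V$ and a word $w$ of length at most $n$, let $D_w$ be the set of elements of $D$ that begin with $w$.

\begin{lem}\label{lem:prefix}
Fix $1\le\rho'<\rho$ and $M>0$. Let $E\subseteq D\subseteq V$, where $D\neq\emptyset$ and $|N(D)|+M|E|\le\rho'|D|$. Then there is an $x\in D$ with the following properties, where $p_i$ is the distribution of the $i$-th co-ordinate of a uniform element of $D_{x_1\ldots x_{i-1}}$.
\begin{enumerate}
\item[\textup{(i)}] We have $\max p_i\le\rho\min p_i$ for all but $O(1)$ values of $i$.
\item[\textup{(ii)}] Every prefix $w$ of $x$ satisfies $|E_w|\le(\rho/M)|D_w|$.
\item[\textup{(iii)}] $\sum_iH(p_i)=\log|D|+O(\sqrt n)$ and $\sum_ip_i(\textup{heavy})=|x|+O(\sqrt n)$.
\end{enumerate}
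The implicit constants depend only on $q$, $\rho$ and $\rho'$.
\end{lem}

\begin{proof}
Put $m(w)=|N(D)_w|+M|E_w|$, and call $w$ \emph{rich} if $m(w)\ge\rho|D_w|$. Discard the minimal rich words. No vertex begins with two of them, so their values of $m$ sum to at most $\rho'|D|$. Let $x$ be uniform on $D$. It follows that, with probability at least $1-\rho'/\rho$, no prefix of $x$ is rich. In that case (ii) holds.

For every word $w$ of length less than $n$ and every symbol $a$, changing one co-ordinate shows that
\begin{equation}\label{eq:sibling}
 m(wa)\ge\max_{a'}|D_{wa'}|\ge|D_w|/q.
\end{equation}
Call $w$ \emph{exposed} if some $wa$ was discarded. By \eqref{eq:sibling}, the expected number of exposed prefixes of $x$ is at most $q\rho'$. If $x$ has no rich prefix and $w=x_1\ldots x_{i-1}$ is not exposed, then no $wa$ is rich, and \eqref{eq:sibling} gives $\max p_i\le\rho\min p_i$.

Finally, $\log|D|=\sum_i\log(1/p_i(x_i))$. Hence the two errors in (iii) are sums of $n$ martingale differences of bounded variance. By the inequalities of Markov and Chebyshev, we can choose the constants so that the three required bounds (on the number of exposed prefixes and on these two errors) each fail with probability at most $(1-\rho'/\rho)/4$.
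\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
Fix $1\le\rho'<\rho<e^\lambda$. If $|N(A)|\le\rho'|A|$, then Lemma \ref{lem:prefix} with $E=\emptyset$ and Lemma \ref{lem:entropy} give $\log|A|\ge nh(\log\rho)-O(\sqrt n)$. Since $h(\log\rho)>h(\lambda)$, this is impossible when $|A|=m$ and $n$ is large. This proves the lower bound.

For the upper bound, choose $t$ with $h_t(\lambda)=h(\lambda)$ and fix an integer $d$. Working with balls in $K_q^{n-d}$, choose $k$ with $q^d|B_k|\le m<q^d|B_{k+1}|$. Then $k/n\to a_t(\lambda)$. Append to each of the $q^d$ words of length $d$ either $B_k$ or $B_{k+1}$. We can do so in such a way that the resulting set $A$ has $m\le|A|\le m+|S_{k+1}|$, and $|S_{k+1}|\le e^\lambda q^{-d}m$ for large $n$. Passing to $N(A)$ increases each radius by one, so $|N(A)|=(e^\lambda+o(1))|A|$. Now delete the surplus vertices and let $d\to\infty$.
\end{proof}

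For the rest of this section let $t=1$ and $b=q-1$. We identify $x\in S_j$ with the set of the $j$ pairs $(i,x_i)$ with $x_i\ne0$. For $F\subseteq S_j$ let $\partial^+F=N(F)\cap S_{j+1}$. Two distinct elements of $S_j$ are \emph{joined} if they have a common neighbour in $S_{j+1}$. This neighbour is then unique, and each element is joined to $jb(n-j)$ others. If $F\neq\emptyset$ contains $e(F)$ joined pairs, we put
\[
 \kappa(F)=\frac{2e(F)}{b(n-j)|F|}\in[0,j].
\]
If $y\in\partial^+F$ has $d(y)$ neighbours in $F$, then $\sum d(y)=b(n-j)|F|$ and $\sum d(y)(d(y)-1)=2e(F)$. The Cauchy--Schwarz inequality therefore gives a refinement of the local LYM inequality:
\begin{equation}\label{eq:lym}
 |\partial^+F|\ge\frac{b(n-j)}{1+\kappa(F)}\,|F|.
\end{equation}

Our last lemma says that $\kappa(F)$ is noticeably smaller than $j$ if $F$ is sparse and well spread. It is a form of the small-set expansion of global sets, due to Khot, Minzer, Moshkovitz and Safra \cite{KMMS} and to Keevash, Lifshitz, Long and Minzer \cite{KLLM}; see also \cite{KLM}. The version we need has a short proof, which we include.

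\begin{lem}\label{lem:spread}
Let $1\le j\le n/2$ and $M\ge2$. Let $F\subseteq S_j$ have density $y=|F|/|S_j|>0$, and suppose that every set $T$ of pairs is contained in at most $(Mj/n)^{|T|}|F|$ elements of $F$. Then, for some $c=c(q)>0$,
\[
 \kappa(F)\le j-c\,\frac{\log(1/y)}{\log M}.
\]
\end{lem}

\begin{proof}
Regard $f=\one_{X_j\in F}$ as a function of $\omega_1,\ldots,\omega_n$. Let $f=\sum_{S\subseteq[n]}f_S$ be its Efron--Stein decomposition, in which $f_S$ depends only on the $\omega_i$ with $i\in S$ and has mean zero in each of them. Let $X'$ be obtained from $X=X_j$ by resampling $\omega_i$ for a uniformly random $i$. The total influence of $f$ is (see \cite[Chapter 8]{OD})
\[
 J=\sum_S|S|\,\E f_S^2=n\,\bP(X\in F,\ X'\notin F).
\]
We have $X=X'$ unless the $i$-th co-ordinate is non-zero in $X$ only, in $X'$ only, or in both. Each of these three cases has probability at most $j/n$. In the first two, by symmetry, $(X,X')$ is a uniform joined pair, and such a pair starts in $F$ and ends outside $F$ with probability $y(1-\kappa(F)/j)$. In the third, replace the pair of $X$ in co-ordinate $i$ by a uniform pair in an unused co-ordinate, and call the result $X''$. Then $(X,X'')$ and $(X'',X')$ are both uniform joined pairs. Hence
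\begin{equation}\label{eq:influence}
 J\le4y\,(j-\kappa(F)).
\end{equation}
Since $J\ge\Var f=y(1-y)$, we are done if $y\ge1/256$. So assume that $y<1/256$.

Let $W\subseteq[n]$ have size $w$. A possible restriction of $X$ to $W$ with $m$ non-zero entries has probability
\[
 b^{-m}\frac{(j)_m(n-j)_{w-m}}{(n)_w}\ge\Bigl(\frac j{bn}\Bigr)^m(2e)^{-w},
\]
where we used the bound $(l)_r\ge(l/e)^r$ for falling factorials with $r\le l$. Given $\omega_W$ and this restriction, $X$ is uniform among its completions. So the hypothesis on $F$ gives $\E[f\mid\omega_W]\le K^{|W|}y$, where $K=2ebM$.

Fix $d$ and let $g=\sum_{|S|=d}f_S$; all sets $S,S'$ in this paragraph have size $d$. Write $g^2=\sum_WP_W$, where $P_W=\sum_{S\cap S'=W}f_Sf_{S'}$. Conditionally on $\omega_W$, the two factors in each term of $P_W$ are independent, and terms with different sets $S\triangle S'$ are orthogonal. At most $4^d$ terms share the same set $S\triangle S'$. Thus
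\[
 \E[P_W^2\mid\omega_W]^{1/2}\le2^d\sum_{S\supseteq W}\E[f_S^2\mid\omega_W].
\]
Applying the Cauchy--Schwarz inequality conditionally and summing over $W$, we get $\E[fg^2]\le4^d(K^dy)^{1/2}\,\E g^2$. As $(\E g^2)^2=(\E fg)^2\le y\,\E[fg^2]$, it follows that $\E g^2\le(16K)^{d/2}y^{3/2}$.

Let $d_0$ be the largest integer with $(16K)^{d_0}\le1/(16y)$. The sets of size at most $d_0$ contribute at most $y/2$ to $\sum_S\E f_S^2=y$. So $J\ge(d_0+1)y/2\ge y\log(1/y)/(4\log(16K))$, and \eqref{eq:influence} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{proofmain}

Let us first outline the argument. Along the random chain, the neighbourhood of a down-set $A$ extends at least one step further than $A$ does. This alone is not enough, because higher layers expand less, so $A$ might profit from moving vertices above layer $k$. We have to show that such vertices bring in enough additional neighbours. When $k=o(n)$ we do this one layer at a time, by discarding vertices until Lemma \ref{lem:spread} applies. When $k$ is linear in $n$, the vertices far above layer $k$ are handled by Lemma \ref{lem:prefix}. For the remaining ones the profit is an entropy, which we compare with the number of additional neighbours one co-ordinate at a time. The comparison comes out in our favour exactly when $h_t(\lambda)<h_s(\lambda)$ for all $s\ne t$.

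\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $k=0$ is trivial, since then $t=1$. By compactness it is enough to consider a sequence of pairs $(n,k)$ with $k\ge1$, $n\to\infty$ and $k/n\to\alpha\in I_t$. Let $A$ be a down-set with $|A|=|B_k|$ and $|N(A)|\le|B_{k+1}|$. By Lemma \ref{lem:compress}, it suffices to show that $A=B_k$ when $n$ is large. We deduce this from three claims, whose proofs are postponed to the end of the section.

\begin{claim}\label{claim:sparse}
Suppose that $\alpha=0$, so that $t=1$, and put $L=\log(n/k)$. For large $n$, if $s\ge1$ and $F=A\cap S_{k+s}$ is non-empty, then $\kappa(F)\le k-s/(12L)$.
\end{claim}

In the other two claims $\alpha=a_t(\lambda)>0$. We put $\gamma=\lambda\alpha(1-\alpha)$ and $R(j)=|B_j|/|B_k|$, and for $\eps>0$ we put $\ell=\lfloor\eps n\rfloor$. For a non-negative random variable $Z$ we write $\Ent Z=\E[Z\log Z]-\E Z\log\E Z$.

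\begin{claim}\label{claim:tall}
For every $\eps>0$ there are $c,M>0$ such that, for large $n$ and all $j\ge k+\ell/2$, the set $D=A\setminus B_{j-1}$ satisfies
\[
 |N(D)|+M|A\cap S_j|\ge(e^\lambda+c)|D|.
\]
\end{claim}

\begin{claim}\label{claim:entropy}
There is a $\zeta\in(0,1)$ with the following property, provided that $\eps$ is small enough and $n$ is large in terms of $\eps$. Let $A'$ be any down-set with $B_{k-\ell}\subseteq A'\subseteq B_{k+\ell}$. Put
\[
 Z=R(\tau_{A'}),\qquad Z^+=R(\tau_{N(A')}-1)\ge Z,\qquad \Delta=\E[Z^+-Z].
\]
Then $\Ent Z\le(1-\zeta)\gamma n\Delta$.
\end{claim}

Suppose first that $\alpha=0$, and note that $kL=o(n)$. Let $\rho_j=b(n-j)/(j+1)$, so that $|S_{j+1}|=\rho_j|S_j|$. By \eqref{eq:lym}, we have $|\partial^+F|\ge\rho_j|F|$ for every $F\subseteq S_j$. For a non-empty $F=A\cap S_{k+s}$ with $s\ge1$, Claim \ref{claim:sparse} and \eqref{eq:lym} give
\[
 \frac{|\partial^+F|}{|F|}\ge\rho_k\,\frac{1-\frac s{n-k}}{1-\frac s{12L(k+1)}}\ge\rho_k\Bigl(1+\frac1{30Lk}\Bigr).
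\]
Let $m_j=|S_j\setminus A|$ and $m=\sum_{j\le k}m_j=|A\setminus B_k|$. Summing over the layers,
\[
 |N(A)|-|B_{k+1}|\ge\frac{\rho_km}{30Lk}-\sum_{i=1}^k(\rho_{k-i}-\rho_k)m_{k-i}.
\]
By \eqref{eq:chain} the ratio $m_j/|S_j|$ is non-decreasing in $j$, so $m_{k-i}\le(2k/n)^im$. Also
\[
 \rho_{k-i}-\rho_k=\frac{b(n+1)i}{(k+1)(k+1-i)}\le\frac{2\rho_ki^2}k.
\]
The sum is therefore $O(\rho_km/n)$. As $kL=o(n)$ and $|N(A)|\le|B_{k+1}|$, we must have $m=0$, that is, $A=B_k$.

Now suppose that $\alpha>0$. Here and in the proof of Claim \ref{claim:entropy}, $\oo$ denotes a quantity that is arbitrarily small once $\eps$ is small enough and $n$ is large in terms of $\eps$, and $C$ denotes constants depending only on $q$, $t$ and $\alpha$. Lemma \ref{lem:growth} holds along every sequence, so its last three limits are attained up to $\oo$ uniformly for $|j-k|\le\ell+3$.

Let $U$ be the number of vertices of $N(A)$ of weight greater than $k+\ell/2$. By averaging, there is a $j$ with $k+\ell/2+2\le j\le k+\ell$ and
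\begin{equation}\label{eq:cut}
 |N(A)\cap(S_{j-1}\cup S_j)|\le 5U/\ell.
\end{equation}
We cut $A$ at this layer, putting
\[
 D=A\setminus B_{j-1}\qquad\text{and}\qquad A'=(A\cap B_{j-1})\cup B_{k-\ell}.
\]
Let $\tau=\tau_{A'}$ and $\tau^+=\tau_{N(A')}$, and let $Z$, $Z^+$ and $\Delta$ be as in Claim \ref{claim:entropy}. Put $\psi(z)=z\log z-z+1\ge0$ and $\Psi=\E\psi(Z)$.

If $\tau_A<k-\ell$, then $Z=R(k-\ell)$ is exponentially small. So $\bP(\tau_A<k-\ell)\le2\Psi$. By \eqref{eq:chain}, adding $B_{k-\ell}$ has therefore enlarged $A\cap B_{j-1}$ by at most $2\Psi|B_{k-\ell}|$ vertices, and its neighbourhood by at most $2\Psi|B_{k-\ell+1}|$ vertices. The neighbourhoods of $A\cap B_{j-1}$ and $D$ can meet only in $S_{j-1}\cup S_j$. Since $|B_{k+1}|=r_k|A|\le r_k(|A'|+|D|)$, we obtain
\begin{equation}\label{eq:split}
 0\ge\bigl(|N(A')|-r_k|A'|\bigr)+\bigl(|N(D)|-r_k|D|\bigr)-2\Psi|B_{k-\ell+1}|-5U/\ell.
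\end{equation}

We first estimate the contribution of $A'$. By \eqref{eq:chain},
\[
 |N(A')|-r_k|A'|=\E\bigl[|B_{\tau^+}|-|B_{\tau+1}|\bigr]+\E\bigl[(r_\tau-r_k)|B_\tau|\bigr].
\]
By Lemma \ref{lem:growth}, the first term is $(e^\lambda+\oo)|B_k|\Delta$, and $r_\tau-r_k=-(e^\lambda+\oo)(\log Z)/(\gamma n)$. Either $Z=1$ or $|\log Z|\ge\lambda/2$, so $|Z\log Z|\le C\psi(Z)$. Writing $\nu=|D|/|B_k|$, we have $1-\nu\le\E Z\le1+\oo\Psi$ and $\E Z\le2$. In particular $\E[Z\log Z]=\Psi+\E Z-1\le(1+\oo)\Psi$. Thus
\[
 \frac{|N(A')|-r_k|A'|}{e^\lambda|B_k|}\ge(1-\oo)\Delta-(1+\oo)\frac\Psi{\gamma n}.
\]
Moreover $\Psi=\Ent Z+\psi(\E Z)$, and $\psi(z)\le|z-1|$ on $[0,2]$. So Claim \ref{claim:entropy} gives
\begin{equation}\label{eq:psi}
 (1-\oo)\Psi\le(1-\zeta)\gamma n\Delta+\nu.
\end{equation}
We now fix a sufficiently small $\eps$, and allow implicit constants to depend on it. The last two inequalities yield
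\begin{equation}\label{eq:low}
 |N(A')|-r_k|A'|\ge\frac\zeta2\,\Delta|B_k|-O(|D|/n).
\end{equation}
As for $D$, Claim \ref{claim:tall}, \eqref{eq:cut} and the fact that $r_k\to e^\lambda$ give a constant $c'>0$ with
\begin{equation}\label{eq:high}
 |N(D)|-r_k|D|\ge c'|N(D)|-O(U/n).
\end{equation}

It remains to compare the error terms with $G=\Delta|B_k|+|N(D)|$. By \eqref{eq:psi} we have $\Psi|B_k|=O(nG)$, and so $\Psi|B_{k-\ell+1}|=o(1)G$. By \eqref{eq:chain},
\[
 U\le|N(D)|+C|B_k|\,\E\bigl[Z^+\one_{\tau^+>k+\ell/2}\bigr].
\]
If $\tau^+\ge\tau+2$, then $Z^+\le C(Z^+-Z)$. If $\tau^+=\tau+1>k+\ell/2$, then $Z^+=Z$ is exponentially large, and so $Z^+=O(\psi(Z)/n)$. Hence $U=O(G)$.

Substituting \eqref{eq:low} and \eqref{eq:high} into \eqref{eq:split}, we get $0\ge(\min\{\zeta/2,c'\}-o(1))G$. So $\Delta=0$ and $D=\emptyset$, and then $\Psi=0$ by \eqref{eq:psi}. Thus $Z=1$ almost surely, which means that $A'=B_k$. As $A\subseteq A'$ and $|A|=|B_k|$, we conclude that $A=B_k$.
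\end{proof}

It remains to prove the three claims.

\begin{proof}[Proof of Claim \ref{claim:sparse}]
Put $j=k+s$ and $\theta=1/(8L)$. We have $\log|B_k|\le k\log(ebn/k)=(1+o(1))kL$. Since $A$ is a down-set meeting $S_j$, we have $2^j\le|B_k|$, and so $j\le2kL=o(n)$.

Starting from $F$, repeatedly discard a proper subset of the current family whenever this increases $\kappa(\cdot)-\theta\log|\cdot|$. Let $F'$ be the family at which this process ends, and put $\delta=\log(|B_k|/|F'|)$. Then
\begin{equation}\label{eq:peel}
 \kappa(F)\le\kappa(F')+\theta\delta,
\end{equation}
and every non-empty $F''\subseteq F'$ has $\kappa(F'')\le\kappa(F')-\theta\log(|F'|/|F''|)$. Split $F'$ into two parts of relative sizes $p$ and $1-p$, and apply this to both. We find that at least
\[
 \tfrac12\theta H(p,1-p)\,b(n-j)|F'|\ge\tfrac14\theta H(p,1-p)\,n|F'|
\]
joined pairs have one element in each part.

For a set $T$ of pairs, let $p_T$ be the proportion of the elements of $F'$ that contain $T$. If $x\not\supseteq T$ is joined to an element containing $T$, then $x$ misses exactly one member of $T$, and it is joined to at most $j$ such elements. With $\beta=128L^2k/n=o(1)$, we therefore have
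\begin{equation}\label{eq:stars}
 H(p_T,1-p_T)\le\frac\beta2\sum_{w\in T}\bigl(p_{T\setminus\{w\}}-p_T\bigr).
\end{equation}
Let $K$ be the set of pairs common to all elements of $F'$. We show by induction that $p_T\le\beta^{|T|}$ whenever $T\cap K=\emptyset$. If $|T|=1$, then $p_T<1$ and \eqref{eq:stars} gives $\min\{p_T,1-p_T\}\le\beta(1-p_T)/2$, so $p_T\le\beta$. If $|T|\ge2$, then $p_T\le\beta^{|T|-1}$ by induction. The left side of \eqref{eq:stars} is then at least $|T|p_T/2$, while the right side is at most $|T|\beta^{|T|}/2$. This completes the induction.

Put $j'=j-|K|$. Taking $T=x\setminus K$ with $x\in F'$ gives $|F'|\ge\beta^{-j'}$, and so $j'\le2k$. Deleting the subsets of $K$ from the elements of $F'$ produces $2^{|K|}|F'|$ distinct vertices of $A$, and so
\begin{equation}\label{eq:kernel}
 \delta\ge|K|\log2.
\end{equation}
We shall show that
\begin{equation}\label{eq:core}
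 \kappa(F')\le k-\frac\delta{4L}-\max\{j'-k,0\}.
\end{equation}
Since $s=|K|+j'-k$ and $(\log2)/8>1/12$, the claim follows from \eqref{eq:peel}, \eqref{eq:kernel} and \eqref{eq:core}.

Remove the co-ordinates used by $K$. This turns $F'$ into a family in layer $j'$ of $K_q^{n-|K|}$ and does not change $\kappa(F')$. If $j'\le k/2$, then $\kappa(F')\le k/2$, and \eqref{eq:core} holds because $\delta\le2kL$. Otherwise Lemma \ref{lem:spread} applies with $M=256L^2$, and gives
\[
 \kappa(F')\le j'-c\,\frac{\log(1/y)}{\log(256L^2)},\qquad\text{where }\ y=\frac{|F'|}{b^{j'}\binom{n-|K|}{j'}}\le1.
\]
As $k/2<j'\le2k$, we have
\begin{align*}
 \log(1/y)&=\delta+(j'-k)(L+O(1))+O\bigl((1+|K|)k/n\bigr)\\
 &=(1+o(1))\delta+(1+o(1))(j'-k)L.
\end{align*}
The second line uses \eqref{eq:kernel}, and the fact that $j'>k$ if $K=\emptyset$. If $j'\ge k$, it follows that $j'-\kappa(F')\ge\delta/(4L)+2(j'-k)$. If $j'<k$, then $j'-\kappa(F')\ge\log(1/y)/(2L)\ge\delta/(4L)-(k-j')$. In both cases we obtain \eqref{eq:core}.
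\end{proof}

\begin{proof}[Proof of Claim \ref{claim:tall}]
For $c\ge0$, let $\cP_c$ be the set of distributions $p$ on the symbols such that $\max p\le(e^\lambda+2c)\min p$, and $p(a')\le p(a)+c$ whenever $a<a'$. By Lemma \ref{lem:entropy}, the only minimiser of $H$ on $\cP_0$ is $\mu_t$, and $\mu_t(\text{heavy})=\alpha$. So by compactness there is a $K>0$ such that
\begin{equation}\label{eq:compact}
 p(\text{heavy})<\alpha+\frac\eps4+K\bigl(H(p)-h_t(\lambda)\bigr)
\end{equation}
on $\cP_0$. The compact sets $\cP_c$ decrease to $\cP_0$ as $c\to0$, so we may fix $c>0$ such that \eqref{eq:compact} holds on $\cP_c$.

Put $\rho'=e^\lambda+c$, $\rho=e^\lambda+2c$, $M=\rho/c$ and $E=A\cap S_j$. If the claim fails, then Lemma \ref{lem:prefix} provides a vertex $x\in D$ and distributions $p_1,\ldots,p_n$. Since $A$ is a down-set, for $a<a'$ the replacement of $a'$ by $a$ maps $(D\setminus E)_{wa'}$ injectively into $D_{wa}$. So properties (i) and (ii) show that $p_i\in\cP_c$ for all but $O(1)$ values of $i$. Summing \eqref{eq:compact} and using (iii), we get
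\[
 |x|\le(\alpha+\eps/4)n+K\bigl(\log|D|-nh_t(\lambda)\bigr)+O(\sqrt n).
\]
But $\log|D|\le\log|B_k|=nh_t(\lambda)+o(n)$, while $|x|\ge j\ge(\alpha+\eps/2-o(1))n$. This is a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:entropy}]
We first describe how $Z$ depends on a single variable $\omega_i$. For a symbol $a$, let $X_0^{i,a},\ldots,X_{n-1}^{i,a}$ be the chain built from the variables $\omega_{i'}$ with $i'\ne i$, with the $i$-th co-ordinate held at $a$. Let $\sigma_a$ and $\sigma_a^+$ be the last indices at which this chain lies in $A'$ and in $N(A')$ respectively. These numbers do not depend on $\omega_i$, they lie in $[k-\ell-1,k+\ell+1]$, and
\begin{equation}\label{eq:sigma}
 \sigma_0\ge\sigma_1\ge\dots\ge\sigma_{q-1},\qquad \sigma_a^+\ge\max\{\sigma_a+1,\sigma_0\}.
\end{equation}
If exactly $\pi$ of the $\xi_{i'}$ are smaller than $\xi_i$, then
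\begin{equation}\label{eq:insert}
 \tau_{A'}=\begin{cases}\sigma_{v_i}+1&\text{if }\pi\le\sigma_{v_i},\\ \min\{\pi,\sigma_{u_i}\}&\text{otherwise,}\end{cases}
\end{equation}
and the same formula expresses $\tau_{N(A')}$ in terms of the $\sigma_a^+$. Suppressing the dependence on $i$, put
\[
 z_a=R(\sigma_a+\one_{a\ge t}),\qquad z_a^+=R(\sigma_a^+-1+\one_{a\ge t})\ge z_a,\qquad z^*=R(\sigma_0+1).
\]
By \eqref{eq:insert} we always have $Z\le z^*$. Using the subscripts $\mathrm{h}$ and $\mathrm{l}$ for averages over the heavy and the light symbols, let
\[
 f_i=z^+_{\mathrm h}-z_{\mathrm h}\qquad\text{and}\qquad g_i=z^+_{\mathrm h}-z_{\mathrm l}.
\]
Both are non-negative by \eqref{eq:sigma}. If $i$ is chosen uniformly at random, then $X_j^{i,u_i}$ and $X_{j-1}^{i,v_i}$ are uniform on $S_j$ for $1\le j\le n-1$. So $\sigma_{u_i}$ and $\sigma_{v_i}+1$ both have the law of $\tau_{A'}$, and $\sigma^+_{v_i}+1$ has the law of $\tau_{N(A')}$. It follows that
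\begin{equation}\label{eq:budget}
 \sum_i\E f_i=\sum_i\E g_i=n\Delta.
\end{equation}

Say that $i$ has \emph{type} $s\in[q]$ if $\sigma_a=\sigma_0-\one_{a\ge s}$ for all $a$. If $i$ has no type, then $\sigma_{q-1}\le\sigma_0-2$, and we call $i$ \emph{steep}. Let $\cT_i$ be the event that, among the $\xi_{i'}$ with $i'\ne i$, at most $k-\ell-1$ lie below $\alpha-2\eps$ and more than $k+\ell+1$ lie below $\alpha+2\eps$. This event has probability $1-o(1)$. It depends only on the set of values of these $\xi_{i'}$, so it is independent of the $\sigma_a$ and $\sigma^+_a$. On $\cT_i$, formula \eqref{eq:insert} shows that
\begin{equation}\label{eq:typical}
 (Z,Z^+)=\begin{cases}(z_{v_i},z^+_{v_i})&\text{if }\xi_i<\alpha-2\eps,\\ (z_{u_i},z^+_{u_i})&\text{if }\xi_i>\alpha+2\eps.\end{cases}
\end{equation}
Write $\E_i$ and $\Ent_i$ for the mean and the entropy with respect to $\omega_i$ alone. There are three cases to consider.

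If $i$ has type $t$, then by \eqref{eq:insert} the value of $Z$ does not depend on $\omega_i$.

If $i$ is steep, then $z^+_{q-1}-z_{q-1}\ge R(\sigma_0)-R(\sigma_0-1)\ge z^*/C$. Together with \eqref{eq:typical}, this gives
\begin{equation}\label{eq:steep}
 z^*\le Cf_i,\qquad\text{and}\qquad z^*\le C\,\E_i[Z^+-Z]\ \text{ on }\cT_i.
\end{equation}

If $i$ has type $s\ne t$, then $z_a=(1+\oo)\,z\,\mu_s(a)/\mu_t(a)$ for all $a$, where $z=R(\sigma_0)Y_s/Y_t$. Let $\alpha'=\mu_s(\{t,\ldots,q-1\})$. Then
\[
 \gamma g_i\ge\gamma(z_{\mathrm h}-z_{\mathrm l})=\gamma z\Bigl(\frac{\alpha'}\alpha-\frac{1-\alpha'}{1-\alpha}+\oo\Bigr)=z\bigl(\lambda(\alpha'-\alpha)+\oo\bigr).
\]
The symbol that equals $v_i$ when $\xi_i<\alpha$ and $u_i$ otherwise has law $\mu_t$. So on $\cT_i$, by \eqref{eq:typical} and the bound $Z\le z^*\le Cz$,
\[
 \Ent_iZ=z\Bigl(\sum_a\mu_s(a)\log\frac{\mu_s(a)}{\mu_t(a)}+\oo\Bigr)=z\bigl(\lambda(\alpha'-\alpha)-(h_s(\lambda)-h_t(\lambda))+\oo\bigr).
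\]
The sum over $a$ is non-negative, so $\lambda(\alpha'-\alpha)\ge h_s(\lambda)-h_t(\lambda)$, and this is positive because $\alpha\in I_t$. Hence there is a $\zeta\in(0,1/2)$, depending only on $q$, $t$ and $\alpha$, such that for every type $s\neq t$ we have
\begin{equation}\label{eq:wrongtype}
 z^*\le Cg_i,\qquad\text{and}\qquad \Ent_iZ\le(1-2\zeta)\gamma g_i\ \text{ on }\cT_i.
\end{equation}
From \eqref{eq:budget}, \eqref{eq:steep} and \eqref{eq:wrongtype} we also obtain
\begin{equation}\label{eq:crude}
 \sum_i\E\bigl[z^*\one_{i\text{ is not of type }t}\bigr]\le Cn\Delta.
\end{equation}

The steep co-ordinates need not obey the bound in \eqref{eq:wrongtype}. To make them negligible, we reveal the variables in turn and discard a branch as soon as it has too many additional neighbours. Let $\cF_i$ be the $\sigma$-algebra generated by $\omega_1,\ldots,\omega_i$, and put $W_i=\E[Z\mid\cF_i]$ and $\Delta_i=\E[Z^+-Z\mid\cF_i]$. Let $T$ be the first $i\ge0$ with $\Delta_i>\sqrt\eps\,W_i$, or $n$ if there is none. Then
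\begin{equation}\label{eq:chainrule}
 \Ent Z=\sum_{i=1}^n\E\bigl[\one_{T\ge i}\Ent_iW_i\bigr]+\E\Bigl[Z\log\frac Z{W_T}\Bigr].
\end{equation}
The logarithm vanishes when $T=n$, and it is always at most $\log(R(k+\ell)/R(k-\ell))\le C\eps n$. By optional stopping, $\E[Z\one_{T<n}]=\E[W_T\one_{T<n}]\le\Delta/\sqrt\eps$. So the last term of \eqref{eq:chainrule} is at most $C\sqrt\eps\,n\Delta$.

To bound the sum we use three standard facts. The functional $\Ent$ is convex and homogeneous of degree one, and hence subadditive. It also satisfies $\Ent Y\le\sup Y$ and $\Ent Y\le\Var Y/\E Y$.

Fix $i$ and suppose that $T\ge i$. Let $\Omega_0$ be the event that $i$ has type $t$, let $\Omega_1$ be the event that $i$ is steep and $\cT_i$ holds, and let $\Omega_2$ be the complement of their union. None of these events depends on $\omega_i$. Put
\[
 w_0=\E[Z\one_{\Omega_0}\mid\cF_{i-1}],\qquad w_1=\E[z^*\one_{\Omega_1}\mid\cF_{i-1}],\qquad w_2=\E[z^*\one_{\Omega_2}\mid\cF_{i-1}],
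\]
and $W'=\E[Z\one_{\Omega_0\cup\Omega_1}\mid\cF_i]$. By subadditivity and convexity,
\begin{equation}\label{eq:step}
 \Ent_iW_i\le\Ent_iW'+\E[\one_{\Omega_2}\Ent_iZ\mid\cF_{i-1}].
\end{equation}
As $\omega_i$ varies, $W'$ stays in $[w_0,w_0+w_1]$. So $\Ent_iW'\le w_1$, and also $\Ent_iW'\le w_1^2/w_0$ when $w_0>0$. By \eqref{eq:steep} and the definition of $T$,
\[
 w_1\le C\Delta_{i-1}\le C\sqrt\eps\,W_{i-1}\le C\sqrt\eps\,(w_0+w_1+w_2).
\]
For small $\eps$ this gives $w_1\le C\sqrt\eps\max\{w_0,w_2\}$, with a larger $C$. Whichever of $w_0$ and $w_2$ is larger, it follows that $\Ent_iW'\le C\sqrt\eps\,(w_1+w_2)$. By \eqref{eq:crude}, these terms contribute at most $C\sqrt\eps\,n\Delta$ to \eqref{eq:chainrule}.

Finally, consider the second term of \eqref{eq:step}. On $\Omega_2\cap\cT_i$ the co-ordinate $i$ has a type $s\ne t$, so by \eqref{eq:wrongtype} and \eqref{eq:budget} these events contribute at most $(1-2\zeta)\gamma n\Delta$ in total. On $\Omega_2\setminus\cT_i$ we use $\Ent_iZ\le z^*$. Since $\cT_i$ is independent of the $\sigma_a$, the bound \eqref{eq:crude} shows that these events contribute $o(1)n\Delta$. Altogether,
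\[
 \Ent Z\le\bigl((1-2\zeta)\gamma+C\sqrt\eps+o(1)\bigr)n\Delta,
\]
which proves the claim when $\eps$ is small and $n$ is large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} R. Ahlswede and Z. Zhang, Asymptotical isoperimetric problem, in \emph{Proceedings of the 1999 IEEE Information Theory and Communications Workshop}, 85--87.

\bibitem{ABS} N. Alon, R. Boppana and J. Spencer, An asymptotic isoperimetric inequality, \emph{Geom. Funct. Anal.} 8 (1998), 411--436.

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{BL} B. Bollob\'as and I. Leader, Isoperimetric inequalities and fractional set systems, \emph{J. Combin. Theory Ser. A} 56 (1991), 63--74.

\bibitem{FFK} P. Frankl, Z. F\"uredi and G. Kalai, Shadows of colored complexes, \emph{Math. Scand.} 63 (1988), 169--178.

\bibitem{Harper66} L. H. Harper, Optimal numberings and isoperimetric problems on graphs, \emph{J. Combin. Theory} 1 (1966), 385--393.

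\bibitem{Harper99} L. H. Harper, On an isoperimetric problem for Hamming graphs, \emph{Discrete Appl. Math.} 95 (1999), 285--309.

\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long and D. Minzer, Hypercontractivity for global functions and sharp thresholds, \emph{J. Amer. Math. Soc.} 37 (2024), 245--279.

\bibitem{KL} P. Keevash and E. Long, Stability for vertex isoperimetry in the cube, \emph{J. Combin. Theory Ser. B} 145 (2020), 113--144.

\bibitem{KLM} N. Keller, N. Lifshitz and O. Marcus, Sharp hypercontractivity for global functions, arXiv:2307.01356.

\bibitem{KMMS} S. Khot, D. Minzer, D. Moshkovitz and M. Safra, Small set expansion in the Johnson graph, \emph{Electronic Colloquium on Computational Complexity}, TR18-078 (2018).

\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, \emph{Adv. Math.} 445 (2024), 109653.

\bibitem{LY} T.-Y. Lee and H.-T. Yau, Logarithmic Sobolev inequality for some models of random walks, \emph{Ann. Probab.} 26 (1998), 1855--1873.

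\bibitem{LWZZ} H. Lin, G. Wang, J. Zhang and W. Zhou, Large tight components and Dirac thresholds for tight Hamilton cycles, arXiv:2610.38560.

\bibitem{Lindsey} J. H. Lindsey II, Assignment of numbers to vertices, \emph{Amer. Math. Monthly} 71 (1964), 508--516.

\bibitem{Lubell} D. Lubell, A short proof of Sperner's lemma, \emph{J. Combin. Theory} 1 (1966), 299.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{PR} M. Przykucki and A. Roberts, Vertex-isoperimetric stability in the hypercube, \emph{J. Combin. Theory Ser. A} 172 (2020), 105186.

\end{thebibliography}

\end{document}
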